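\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ball}{\mathrm B}
\newcommand{\PP}{\mathcal P}
\newcommand{\Pp}{\mathcal P_\perp}
\newcommand{\OO}{\mathcal O}
\newcommand{\Amp}{\mathcal A}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\om}{\bar\omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Optimal decay of the vorticity of time-periodic viscous flow past a body with arbitrary flux}
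\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spatial decay of the vorticity of a time-periodic Navier--Stokes flow past a body. The flux through the boundary is arbitrary, and no Serrin condition is imposed. The weak solution is only required to satisfy the local energy inequality outside some ball, which is also necessary for the result. Inside the wake, the purely periodic part of the vorticity decays like $|x|^{-9/2}$ for time-dependent flux, and like $|x|^{-5}$ for constant flux. Outside the wake, the vorticity decays at exactly the exponential rate of the Oseen linearization. We identify the leading terms, uniformly in all directions, and show that every exponent is optimal. Solutions with these properties exist for smooth data of any size, provided the flux is zero or small.
\end{abstract}

\section{Introduction}

Let a body $\mathscr B$ move with velocity $\lambda e_1$, $\lambda>0$, through a viscous incompressible liquid that fills $\Omega=\R^3\setminus\mathscr B$. Seen from the body, a flow of period $\mathcal T$ has a velocity $u$ and a pressure $p$ that satisfy
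\begin{equation}\label{NS}
\left\{\begin{aligned}
\partial_tu-\Delta u-\lambda\partial_1u+u\cdot\nabla u+\nabla p&=f&&\text{in }\T\times\Omega,\\
\Div u&=0&&\text{in }\T\times\Omega,\\
u&=u_*&&\text{on }\T\times\partial\Omega,\\
\lim_{|x|\to\infty}u(t,x)&=0&&\text{for }t\in\T,
\end{aligned}\right.
\end{equation}
where $\T=\R/\mathcal T\mathbb Z$. The force $f$ has bounded support. We are interested in the vorticity $\omega=\curl u$ for large $|x|$. We split it into its time mean $\om$ and its purely periodic part $\omega_\perp=\omega-\om$. The wake is described by the function
\[
s(x)=|x|+x_1 .
\]

For steady flow, \textsc{Clark} \cite{Cl} and \textsc{Babenko} and \textsc{Vasil'ev} \cite{BV} proved that the vorticity decays exponentially outside the wake, and found its leading term in the wake. Rotating bodies were treated by \textsc{Deuring} and \textsc{Galdi} \cite{DG}. For \eqref{NS}, \textsc{Eiter} and \textsc{Galdi} \cite[Theorem 3.2]{EG} showed that
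\begin{equation}\label{old}
|\om(x)|\le C|x|^{-3/2}\e^{-\alpha s(x)},\qquad
|\omega_\perp(t,x)|\le C|x|^{-9/2}\e^{-\alpha s(x)}
\end{equation}
for some $\alpha>0$; their proof gives a value below $\lambda/4$. They assume that $u_*$ has zero total flux, and that the purely periodic part of $u$ lies in $L^\mu(\T\times\Omega)$ for some $\mu>5$. They ask whether the flux condition can be dropped, and single out large flux as the unclear case. \textsc{Eiter} \cite{E2} later admitted other conditions of Serrin type. Under these conditions, \textsc{Eiter} and \textsc{Silvestre} \cite{ES} extended the velocity expansions of \cite{GK,E1} to nonzero flux. They found that a time-dependent flux slows the decay of the purely periodic velocity from $|x|^{-3}$ to $|x|^{-2}$. To our knowledge, \eqref{old} has remained the best estimate of the vorticity.

We prove that, for any flux and for large $|x|$,
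\begin{equation}\label{new}
\begin{aligned}
|\om|&\le C|x|^{-3/2}(1+s)^{1/2}\e^{-\lambda s/2},\\
|\omega_\perp|&\le C|x|^{-9/2}(1+s)^{3/2}\e^{-\lambda s/2},\\
|\omega_\perp|&\le C|x|^{-5}(1+s)\,\e^{-\lambda s/2}\qquad\text{if the flux is constant in time}.
\end{aligned}
\end{equation}
Thus \eqref{old} holds for every flux and every $\alpha<\lambda/2$, which answers the question of \cite{EG}. In the zero-flux setting of \cite{EG}, the power $9/2$ improves to $5$. It may be surprising that the slower decay found in \cite{ES} does not spoil \eqref{old}. The reason is that the slowly decaying part of the velocity is radial, and $\om$ varies very little in the radial direction.

We also find the leading terms of $\om$ and $\omega_\perp$, and deduce that none of the exponents in \eqref{new} can be improved. The leading terms involve an amplitude that depends on the direction. An expansion of this kind was obtained for plane steady flow by \textsc{Guillod} and \textsc{Wittwer} \cite{GW}.

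In place of a Serrin condition we assume only the local energy inequality of \cite{CKN}, and only outside some ball. The solution may therefore be singular near the body. For data as regular as in \cite{EG}, this assumption is equivalent to \eqref{new}. Unlike a Serrin condition, it can be verified for large data: we construct solutions that satisfy it whenever the data are smooth and the flux is zero or small. We do not prove that \emph{every} weak solution satisfies it; see Remark~\ref{rem:open}.

The proof does not use the fixed-point scheme of \cite{DG,EG}. Far from the body the solution is regular, by the $\varepsilon$-regularity theorem, as for the Cauchy problem in \cite{CKN}. Rough bounds on the velocity then allow us to apply the maximum principle to $|\omega|$ with two explicit barriers. This gives the exact exponential rate at once. The algebraic factors come from convolution estimates that lose nothing in the exponent. For these we use the vorticity fundamental solution introduced in \cite{EG}.

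Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:main} states the results. Sections~\ref{sec:fs} and~\ref{sec:reg} concern fundamental solutions and regularity. The maximum principle is applied in Section~\ref{sec:comp}, and the resulting bound is refined in Section~\ref{sec:est}. The proofs are completed in Section~\ref{sec:concl}.

\section{Notation}\label{sec:not}

The body $\mathscr B$ is compact and contains $0$ in its interior. We write $r=|x|$, $\hat x=x/r$, $\partial_r=\hat x\cdot\nabla$ and $\jx=1+r$. Further, $\ball_R=\{r<R\}$ and $\ball^R=\{r>R\}$, and $\ball_R(x)$ is the ball centered at $x$. The torus has total measure one. We put $\PP g=\int_\T g\dd t$ and $\Pp g=g-\PP g$, and
\[
v=\PP u,\qquad w=\Pp u,\qquad \om=\PP\omega,\qquad\omega_\perp=\Pp\omega .
\]
If $\PP g=0$, then $\partial_t^{-1}g$ is the primitive of $g$ with mean zero. We abbreviate $L^\mu(\T;L^\nu)$ by $L^\mu L^\nu$, and put $W^{1,2}_2=L^2(\T;W^{2,2}(\Omega))\cap W^{1,2}(\T;L^2(\Omega))$. We set
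\[
L_0=-\Delta-\lambda\partial_1,\qquad L=\partial_t+L_0,\qquad [g,h]=g\cdot\nabla h-h\cdot\nabla g,
\]
\[
\Phi(x)=\frac{\e^{-\lambda s(x)/2}}{4\pi r},\qquad a(x)=\frac{x}{4\pi r^3},\qquad n(x)=\hat x+e_1 .
\]
Then $L_0\Phi$ and $\Div a$ both equal the Dirac measure, and $|n|^2=2s/r$. Our basic weights are
\[
G(x)=\jx^{-1}\e^{-\lambda s(x)/2},\qquad \rho(x)=\Big(\frac{1+s(x)}{\jx}\Big)^{1/2}.
\]
The inequality $\jx^{-1/2}\le\rho\le\sqrt2$ will be used without comment. An \emph{algebraic weight} is a function $m=\jx^\mu\rho^\nu$ with $\mu,\nu\in\R$. Since $s$ is subadditive, such a weight satisfies $m(y)\le C\langle x-y\rangle^jm(x)$ for some $j$.

The symbol $O$ has its usual meaning as $r\to\infty$, uniformly in $t$. We write $g=\OO(m)$ if \emph{all spatial derivatives} of $g$, including $g$ itself, are continuous and satisfy $|\partial_x^\alpha g|\le C_\alpha m$ on $\T\times\R^3$. Inside such statements, the singular fields $a$, $n$ and $\hat x$ are understood to be cut off near the origin. Constants may depend on the solution.

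We record two elementary facts. The first follows by interpolation on unit balls, the second by induction over dyadic intervals.
\begin{itemize}
\item[(A)] If $g=\OO(1)$ and $|g|\le Cm$ for an algebraic weight $m$, then $g=\OO(m\jx^\varepsilon)$ for every $\varepsilon>0$.
\item[(B)] Let $\mu>0$. If $g\ge0$ is bounded and $g(R)\le CR^{-\mu}+o(1)\,g(R/2)$ as $R\to\infty$, then $g(R)\le C'R^{-\mu}$ for large $R$.
\end{itemize}

\section{Main results}\label{sec:main}

Our weak solutions are those of \cite[Definition 3.1]{EG}.

\begin{defn}\label{def:weak}
A field $u$ is a \emph{weak solution} to \eqref{NS} if
\[
\nabla u\in L^2(\T\times\Omega),\qquad u\in L^2(\T;L^6(\Omega)),\qquad \Pp u\in L^\infty(\T;L^2(\Omega)),
\]
if $\Div u=0$ and $u=u_*$ on $\T\times\partial\Omega$, and if the momentum equation holds when tested with solenoidal fields in $C_0^\infty(\T\times\Omega)^3$.
\end{defn}

\begin{defn}\label{def:suit}
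A weak solution is \emph{suitable at infinity} if there are $R_0>0$ and $p\in L^{3/2}_\loc(\T\times\ball^{R_0})$ with the following properties. We have $\mathscr B\subset\ball_{R_0}$. In $\T\times\ball^{R_0}$ the force vanishes and $(u,p)$ solves the momentum equation in the sense of distributions. Finally,
\begin{equation}\label{LEI}
2\iint|\nabla u|^2\varphi\le\iint|u|^2(\partial_t\varphi+\Delta\varphi-\lambda\partial_1\varphi)+(|u|^2+2p)\,u\cdot\nabla\varphi
\end{equation}
for all nonnegative $\varphi\in C_0^\infty(\T\times\ball^{R_0})$.
\end{defn}

The flux from the body into the liquid and the mean force on the liquid are
\[
q(t)=\int_{\partial\ball_R}u\cdot\hat x\dd S,\qquad
F=\int_{\partial\ball_R}\PP\big[(u\cdot\hat x-\lambda\hat x_1)u+p\hat x-\partial_ru\big]\dd S .
\]
Neither depends on the large radius $R$. We denote the weights in \eqref{new} by
\[
m_0=G\rho,\qquad m_1=G\rho^3\jx^{-2},\qquad m_2=G\rho^2\jx^{-3}.
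\]

\begin{thm}\label{thm:decay}
Let $\lambda>0$, and let $u$ be a weak solution to \eqref{NS} that is suitable at infinity. Then there are $R,C>0$ such that, for all $t\in\T$ and $|x|\ge R$,
\begin{align}
|\om(x)|&\le C|x|^{-3/2}(1+s(x))^{1/2}\e^{-\lambda s(x)/2},\label{est0}\\
|\omega_\perp(t,x)|&\le C|x|^{-9/2}(1+s(x))^{3/2}\e^{-\lambda s(x)/2}.\label{est1}
\end{align}
If $q$ is constant, then
\begin{equation}\label{est2}
|\omega_\perp(t,x)|\le C|x|^{-5}(1+s(x))\,\e^{-\lambda s(x)/2}.
\end{equation}
Each spatial derivative of $\om$ and $\omega_\perp$ obeys the same bounds.
\end{thm}

\begin{thm}\label{thm:exp}
Let $u$ be as in Theorem~\ref{thm:decay}, and put $Q=\partial_t^{-1}\Pp q$. There is a continuous map $\Amp\colon S^2\to\R^3$ with $\Amp(-e_1)=F$ such that
\begin{align}
\om&=\nabla\Phi(x)\wedge\Amp(\hat x)+O(m_0\,r^{-1/2}\log r),\label{exp0}\\
\omega_\perp&=\frac{Q(t)}{4\pi r^3}\Big[\Big(2+\frac{\lambda s}2\Big)\om-3(\hat x\cdot\om)\hat x\Big]+O(m_1\,r^{-1/2}\log r).\label{exp1}
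\end{align}
If $q$ is constant, there is $b\in C(\T)^3$ with $\PP b=0$ and $w=\nabla(b\cdot a)+O(r^{-4})$. With $X=\nabla(\partial_t^{-1}b\cdot a)$ we then have
\begin{equation}\label{exp2}
\omega_\perp=-\big((X\cdot\nabla)\nabla\Phi\big)\wedge\Amp(\hat x)+O(m_2\,r^{-1/2}\log r).
\end{equation}
\end{thm}

\begin{cor}\label{cor:sharp}
Suppose in addition that $F\ne0$. There are a unit vector $\zeta\perp e_1$ and $\vartheta_0,s_0>0$ such that the following holds, with some $c>0$, on the set
\[
\Sigma=\{x=r(-\cos\vartheta\,e_1+\sin\vartheta\,\zeta)\mid 0<\vartheta<\vartheta_0,\ s(x)\ge s_0\}.
\]
\begin{enumerate}
\item[(i)] $|\om|\ge c\,m_0$.
\item[(ii)] If $q$ is not constant, then $|\omega_\perp(t,\cdot)|\ge c\,m_1$ for some $t$.
\item[(iii)] If $q$ is constant and $b\wedge e_1\not\equiv0$, then $|\omega_\perp(t,\cdot)|\ge c\,m_2$ for some $t$.
\end{enumerate}
There are smooth solutions with $F\neq0$ in case (ii), and smooth solutions with $F\ne0$ and $q=0$ in case (iii).
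\end{cor}

The set $\Sigma$ contains both rays and unbounded arcs of the parabolas $s=\mathrm{const}$. Hence none of the exponents in \eqref{est0}--\eqref{est2} can be improved. The last theorem clarifies the role of Definition~\ref{def:suit}.

\begin{thm}\label{thm:suit}
Let $f\in L^2(\T\times\Omega)^3$ have bounded support.
\begin{enumerate}
\item[(a)] Let $\partial\Omega$ be of class $C^2$, and let $u_*\in C(\T;C^2(\partial\Omega))^3\cap C^1(\T;C(\partial\Omega))^3$ have any flux. For a weak solution $u$ the following are equivalent:
\begin{enumerate}
\item[(i)] $u$ is suitable at infinity;
\item[(ii)] $\Pp u\in L^4_\loc(\T\times\ball^R)$ for some $R$;
\item[(iii)] \eqref{est0} and \eqref{est1} hold outside some ball.
\end{enumerate}
\item[(b)] Let $\partial\Omega$ be smooth and connected, and let $u_*$ be smooth with flux $\max|q|<2\pi\dist(0,\partial\Omega)$. Then \eqref{NS} has a weak solution that is suitable at infinity.
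\end{enumerate}
\end{thm}

\begin{rem}
The Serrin condition of \cite{EG} implies (ii). Under the hypotheses of \cite{EG}, with the flux condition omitted, $\nabla u$ is bounded up to the boundary by \cite[Theorem 1.3]{E2}. In that case \eqref{est0}--\eqref{est2} hold in all of $\T\times\Omega$.
\end{rem}

\begin{rem}
Time-periodic weak solutions for large data were constructed in \cite{GS} and, for $\Omega=\R^3$, in \cite{Ky}. We are not aware of an earlier pointwise decay result for large data that does not assume additional regularity of the solution.
\end{rem}

\begin{rem}\label{rem:open}
We have not shown that \eqref{est0} and \eqref{est1} hold for every weak solution. By Theorem~\ref{thm:suit}(a), a counterexample would be a solution in the energy class that violates the local energy inequality in regions where no force acts. We do not know whether such solutions exist. The bound on $q$ in Theorem~\ref{thm:suit}(b) is the usual restriction in the Leray--Hopf construction. It is needed only for existence.
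\end{rem}

\section{Time-periodic fundamental solutions}\label{sec:fs}

Let $\Gamma_0$ be the steady Oseen tensor. Let $\Phi_\perp$ and $\Gamma_\perp$ be the kernels on $\T\times\R^3$ with symbols
\[
\frac{1}{|\xi|^2-i\lambda\xi_1+2\pi ik/\mathcal T},\qquad
\frac{I-\xi\otimes\xi/|\xi|^2}{|\xi|^2-i\lambda\xi_1+2\pi ik/\mathcal T}
\]
for $k\in\mathbb Z\setminus\{0\}$, and with symbol zero for $k=0$. Put $\Gamma=\Gamma_0+\Gamma_\perp$. For a tensor field $M$ we write $\nabla\Gamma*M$ for $\Gamma*\Div M$. The following facts are known; see \cite[Section VII.3]{Ga}, \cite{KNP}, \cite[Theorem 1.1]{EK}, and the summary in \cite[Theorems 3.1--3.3]{E1}.

\begin{lem}\label{lem:Gamma}
We have $\Gamma_0\in L^{5/2}(\R^3)$, $\nabla\Gamma_0\in L^{7/5}(\R^3)$ and $\nabla\Gamma_\perp\in L^1(\T\times\R^3)$. For $r\ge1$,
\[
|\nabla^j\Gamma_0(x)|\le C[r(1+s)]^{-1-j/2}\quad(j=0,1),\qquad
\|\nabla\Gamma_\perp(\cdot,x)\|_{L^2(\T)}\le Cr^{-4}.
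\]
Moreover,
\begin{equation}\label{convGamma}
|\nabla\Gamma_0|*\jx^{-2}\le C\jx^{-1}(1+s)^{-1/2},\qquad
|\nabla\Gamma_\perp|*\jx^{-\mu}\le C\jx^{-\mu}\quad(0<\mu\le4).
\end{equation}
\end{lem}

The next lemma is a variant of \cite[Theorem 4.4]{EG} that retains the factor $\e^{-\lambda s/2}$.

\begin{lem}\label{lem:Phiperp}
There is $\kappa>0$ such that $\|\Phi_\perp(\cdot,x)\|_{L^1(\T)}\le C\Phi(x)\e^{-\kappa r}$. For every algebraic weight $m$,
\begin{equation}\label{convPhi}
g=\OO(Gm)\quad\Longrightarrow\quad\Phi_\perp*g=\OO(Gm).
\end{equation}
If $z$ and $Lz$ are bounded, then $\Pp z=\Phi_\perp*Lz$.
\end{lem}

\begin{proof}
The function $\Phi+\Phi_\perp$ is the periodization in time of the kernel $(4\pi t)^{-3/2}\e^{-|x+\lambda te_1|^2/4t}$, $t>0$. It is therefore nonnegative with time mean $\Phi$. This gives $\|\Phi_\perp(\cdot,x)\|_{L^1(\T)}\le2\Phi(x)$, which suffices for $r\le1$. Its $k$-th Fourier coefficient is
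\[
\Phi(x)\exp\big(-(\mu_k-\lambda/2)r\big),\qquad\mu_k=(\lambda^2/4+2\pi ik/\mathcal T)^{1/2},
\]
where $\operatorname{Re}\mu_k-\lambda/2\ge\kappa|k|^{1/2}$ for some $\kappa>0$. Summing over $k\ne0$ settles the case $r\ge1$. Now \eqref{convPhi} follows from $s(x)\le s(x-y)+s(y)$. The last claim holds because the symbol of $L$ has no zeros when $k\neq0$.
\end{proof}

To describe the derivatives of $\Phi$, put $\Xi(x)=(n(x),r^{-1/2})\in\R^4$. Since $|\Xi|^2=(1+2s)/r$, the quantities $|\Xi|$ and $\rho$ are comparable for $r\ge1/4$.

\begin{lem}\label{lem:poly}
We have $\partial^\alpha\Phi=\Phi\,P_\alpha(\Xi)$, where $P_\alpha$ is a polynomial whose monomials all have degree at least $|\alpha|$. In particular, $|\partial^\alpha\Phi|\le C\Phi\rho^{|\alpha|}$ for $r\ge1/4$. Moreover,
\begin{equation}\label{dPhi}
\nabla\Phi=-\Phi\Big(\frac\lambda2n+\frac{\hat x}r\Big),\qquad
\nabla^2\Phi=\Phi\Big(\frac{\lambda^2}4n\otimes n+O(r^{-1})\Big).
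\end{equation}
\end{lem}

\begin{proof}
Differentiation gives \eqref{dPhi}. Each component of $\partial_j\Xi$ is $r^{-1}$ times a polynomial in $\Xi$, and $r^{-1}$ is a monomial of degree two. Hence every derivative raises the lowest degree by at least one.
\end{proof}

\section{Regularity results}\label{sec:reg}

We use the $\varepsilon$-regularity theorem of \cite{CKN} in the form of \cite[Lemma 2.2]{ESS}. It provides $\varepsilon_0>0$ with the following property. Let $(u,p)$ be a suitable weak solution of the unforced equations with $\lambda=0$ in $(-1,0)\times\ball_1$, and suppose that $\iint(|u|^3+|p|^{3/2})<\varepsilon_0$. Then each spatial derivative of $u$ is continuous in $[-1/4,0]\times\overline{\ball_{1/2}}$, and is bounded there by a constant that depends only on its order.

\begin{lem}\label{lem:reg}
If $u$ is suitable at infinity, there is $R_1$ such that $u$ and all its spatial derivatives are bounded and continuous in $\T\times\ball^{R_1}$. In this region $\omega$ is a classical solution of
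\begin{equation}\label{vort}
L\omega+[u,\omega]=0 .
\end{equation}
\end{lem}

\begin{proof}
We have $v\in L^6$ and $w\in L^\infty L^2\cap L^2L^6\subset L^3L^3$. Thus $u\otimes u\in L^3+L^{3/2}$ on $\T\times\ball^{R_0}$. By the Calder\'on--Zygmund theorem, $p_1=\partial_i\partial_j(-\Delta)^{-1}(1_{\ball^{R_0}}u_iu_j)$ belongs to the same sum of spaces. The function $h=p-p_1\in L^{3/2}_\loc$ is harmonic in $\ball^{R_0}$ for almost every $t$.

Let $\chi_0$ vanish near $\overline{\ball_{R_0}}$ and equal one outside $\ball_{2R_0}$. Then $\Delta(\chi_0h)$ has compact support and lies in $L^{3/2}L^\infty$. Taking its Newtonian potential, we obtain $\chi_0h=h_1+h_2$. Here $h_1(t,\cdot)$ is harmonic in $\R^3$, and $|h_2(t,x)|\le c(t)\jx^{-1}$ with $c\in L^{3/2}(\T)$. Put $\tilde p=p_1+h_2$. Then
\begin{equation}\label{small}
\int_{\T\times\ball_{1+\lambda}(x)}\big(|u|^3+|\tilde p|^{3/2}\big)\longrightarrow0\qquad\text{as }|x|\to\infty .
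\end{equation}

Test the momentum equation with $\theta(t)\eta(\cdot-x)$, where $\theta\in C^\infty(\T)$ and $\eta\in C_0^\infty(\ball_1)$ is radial with integral one. By \eqref{small} and the mean value property, the harmonic function $\int_\T\theta(t)\nabla h_1(t,x)\dd t$ tends to zero at infinity. So it vanishes identically. Thus $h_1$ depends only on $t$, and we may replace $p$ by $\tilde p$ outside $\ball_{2R_0}$.

The substitution $x\mapsto x-\lambda te_1$ removes the drift from the equations and from \eqref{LEI}. By \eqref{small}, the $\varepsilon$-regularity theorem applies in every distant unit cylinder. This proves the first claim. The second follows by taking the curl of the equation.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:suit}. Put $\mathcal Y=L^2L^2+L^2L^{3/2}+L^{3/2}L^{9/8}$.

\begin{lem}\label{lem:lin}
Let $\partial\Omega$ be of class $C^2$ and $H\in\mathcal Y$. Let $z$ have the summability in Definition~\ref{def:weak} and be a weak solution of
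\[
\partial_tz-\Delta z+\nabla p=H,\qquad\Div z=0,\qquad z|_{\T\times\partial\Omega}=0 .
\]
Then $p$ can be chosen so that, for every compact $K\subset\Omega$,
\begin{equation}\label{pres}
\|p\|_{L^{3/2}(\T\times K)}\le C_K(\|H\|_{\mathcal Y}+\|\nabla z\|_2).
\end{equation}
If $H\in L^2L^2$, then $\Pp z\in W^{1,2}_2$ and
\begin{equation}\label{L2}
\|\Pp z\|_2\le C\|H\|_{L^2L^2+L^1L^{3/2}} .
\end{equation}
\end{lem}

\begin{proof}
We use maximal regularity \cite[Theorem 5.5]{EKS}. Let $1<\mu,\nu<\infty$. For a right-hand side in $L^\mu L^\nu$ with time mean zero, the problem has a solution with time mean zero. Its velocity, time derivative, first and second spatial derivatives, and pressure gradient are bounded in $L^\mu L^\nu$ by the right-hand side.

Apply this to the three summands of $\Pp H$. The sum of the three velocities is $\Pp z$, as one sees by testing with solutions of the adjoint problem; cf.\ \cite[Lemma 5.1]{EG}. Since $W^{1,9/8}_\loc\subset L^{3/2}_\loc$, this gives \eqref{pres} for $\Pp p$, after normalization on a fixed ball. For $\PP p$, note that $\nabla\PP p=\PP H+\Delta\PP z$ is bounded in $W^{-1,3/2}_\loc$.

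For \eqref{L2}, let $\psi$ solve the time-reversed problem with right-hand side $\Pp z$. Since $W^{1,2}_2\subset L^\infty(\T;W^{1,2})$, the norm of $\psi$ in $L^2L^2\cap L^\infty L^3$ is at most $C\|\Pp z\|_2$. Now use $\|\Pp z\|_2^2=\iint H\cdot\psi$.
\end{proof}

\section{The comparison argument}\label{sec:comp}

Let $u$ be as in Theorem~\ref{thm:decay}. Choose a smooth function $\chi$ that vanishes in $\ball_{2R_1}$ and equals one outside $\ball_{3R_1}$. From here until the end of the proof of Theorem~\ref{thm:exp}, \emph{we write $u$ for $\chi u$}, and define $v,w,\omega$ accordingly. Then $u=\OO(1)$, and
\[
\nabla u\in L^2(\T\times\R^3),\qquad v\in L^6(\R^3),\qquad w\in L^\infty L^2 .
\]
The divergence $d=\Div u$ has compact support, and $\int d(t,x)\dd x=q(t)$.

Multiply \eqref{vort} by a second cut-off function, supported where $\chi=1$, and apply Lemma~\ref{lem:Phiperp}. Outside a ball we have $[u,\omega]=\curl\Div(u\otimes u)$. Thus, with $M=\Pp(u\otimes u)$,
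\begin{equation}\label{repperp}
\omega_\perp=-\Phi_\perp*[u,\omega]+E_1=-\curl\Div(\Phi_\perp*M)+E_2 .
\end{equation}
Here $E_1,E_2=\OO(G\jx^{-j})$ for every $j$. No time derivative of $u$ itself enters this argument. Note that $M=v\otimes w+w\otimes v+\Pp(w\otimes w)$ belongs to $L^\infty(\T;L^2\cap L^\infty)$.

Define $w^\sharp$ by
\begin{equation}\label{repw}
w=w^\sharp-\nabla\Gamma_\perp*M .
\end{equation}
Then $w^\sharp\in L^\infty L^2$, $\curl w^\sharp=E_2$ and $\Div w^\sharp=\Pp d$. Hence $w^\sharp$ is given by the Biot--Savart law plus $a*\Pp d$. Both densities decay rapidly, and $E_2$ is solenoidal. The classical multipole expansion therefore gives, for $r\ge1$,
\begin{equation}\label{multi}
\big|\partial_x^\alpha\big(w^\sharp-(\Pp q)\,a-\nabla(b\cdot a)\big)\big|\le C_\alpha r^{-4-|\alpha|},
\end{equation}
where $b(t)=-\int_{\R^3}\big(y\,\Pp d+\tfrac12y\wedge E_2\big)\dd y$.

We first need rough bounds on the velocity. Under a Serrin condition they are contained in \cite{ES}. We prove them here because the time regularity required there is not available.

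\begin{prop}\label{prop:vel}
We have $|w|\le C\jx^{-2}$ and $\rho|u|+|\nabla u|\le C\jx^{-3/2}$.
\end{prop}

\begin{proof}
\emph{The purely periodic part.} The field $v$ is Lipschitz and lies in $L^6$, so it tends to zero at infinity. The same is true of $w$, uniformly in $t$, by \eqref{repw} and \eqref{multi}. Indeed, the convolution of a function in $L^1$ with one in $L^2\cap L^\infty$ vanishes at infinity.

Let $g(R)$ be the supremum of $|w|$ over $\T\times\ball^R$. Split the convolution in \eqref{repw} at $|y|=|x|/2$. By Lemma~\ref{lem:Gamma} and the Cauchy--Schwarz inequality,
\[
g(R)\le CR^{-2}+CR^{-4+3/2}\|M\|_2+Cg(R/2)\sup_{\T\times\ball^{R/2}}|u| .
\]
Now (B) gives $|w|\le C\jx^{-2}$, and (A) gives $w=\OO(\jx^{-3/2})$.

\emph{The steady part.} Outside a ball, $v$ is a smooth solution of the steady Navier--Stokes equations with drift $\lambda>0$. It has $\nabla v\in L^2$ and $v\in L^6$, and the force $-\PP(w\cdot\nabla w)$ lies in $L^1\cap L^\infty$. Whatever its flux, such a solution satisfies
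\[
v\in L^\mu\ \text{ for all }\mu>2,\qquad\nabla v\in L^\mu\ \text{ for all }\mu>4/3;
\]
see \cite[Lemma X.6.1, Theorem X.6.4]{Ga} or \cite[Theorem 4.1]{E2}.

Put $H=L_0v+\nabla(\chi\PP p)$. This field is smooth, and outside a ball it equals $-v\cdot\nabla v-\PP(w\cdot\nabla w)$. Hence $H\in L^1\cap L^\infty$. We claim that
\begin{equation}\label{repv}
v=\Gamma_0*H+a*\PP d .
\end{equation}
Indeed, $a*\PP d$ is a gradient. So the difference of the two sides is a solution in $L^6$ of the homogeneous Oseen system, and it vanishes.

Split the convolution in \eqref{repv} at $|y|=r/2$. For large $r$, Lemma~\ref{lem:Gamma} and H\"older's inequality give
\begin{align*}
|v(x)|&\le Cr^{-1}+C\|H\|_{L^{5/3}(\ball^{r/2})}\le Cr^{-1}+C\|\nabla v\|_{L^{5/3}(\ball^{r/2})}\sup_{\ball^{r/2}}|v|,\\
|\nabla v(x)|&\le Cr^{-3/2}+C\|H\|_{L^{7/2}(\ball^{r/2})}\le Cr^{-3/2}+C\|v\|_{L^{7/2}(\ball^{r/2})}\sup_{\ball^{r/2}}|\nabla v| .
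\end{align*}
Here we used that the norms of $w\cdot\nabla w$ in these spaces are $O(r^{-3/2})$. By (B), $|v|\le C\jx^{-1}$ and $|\nabla v|\le C\jx^{-3/2}$.

Finally, $H+\Div\PP(u\otimes u)$ has compact support, and $|u\otimes u|\le C\jx^{-2}$. So \eqref{repv} and \eqref{convGamma} yield $|v|\le C\jx^{-1}(1+s)^{-1/2}=C\rho^{-1}\jx^{-3/2}$.
\end{proof}

The exact exponential rate now follows from the maximum principle.

\begin{prop}\label{prop:max}
We have $\omega=\OO(G)$.
\end{prop}

\begin{proof}
Put $\mathcal L=L+u\cdot\nabla-|\nabla u|$. By \eqref{vort}, we have $\mathcal L|\omega|\le0$ at all distant points where $\omega\ne0$. We construct two strict supersolutions.

For a radial function $h$, \eqref{dPhi} gives $L_0(\Phi h)=\Phi(\lambda h'-h'')$. Take $\Psi=\Phi\,(1-r^{-1/4})$. Since $|\nabla\Psi|\le C\rho\Phi$, Proposition~\ref{prop:vel} gives, for large $r$,
\[
\mathcal L\Psi\ge\Big(\frac\lambda4r^{-5/4}-Cr^{-3/2}\Big)\Phi>0 .
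\]
Next, let
\[
\Theta(x)=1+\int_{x_1}^\infty(4\lambda^{-2}+\tau^2)^{-5/8}\dd\tau .
\]
This function is bounded, and $\Theta\ge1$. Also $\partial_1\Theta<0$, $|\partial_1^2\Theta|\le\frac\lambda2|\partial_1\Theta|$ and $|\partial_1\Theta|\ge c\jx^{-5/4}$. Hence, for large $r$,
\[
\mathcal L\Theta\ge\Big(\frac\lambda2-|u|\Big)|\partial_1\Theta|-Cr^{-3/2}>0 .
\]

Fix $R$ so large that all these inequalities hold for $r\ge R$. Choose $K$ with $|\omega|\le K\Psi$ on $\T\times\partial\ball_R$, and put $\Psi_\varepsilon=K\Psi+\varepsilon\Theta$ for $\varepsilon>0$. The quotient $|\omega|/\Psi_\varepsilon$ is at most one for $r=R$, and it tends to zero at infinity.

Suppose that its supremum $\mu$ over $\T\times\ball^R$ exceeds one. Since $\T$ is compact and has no boundary, $\mu$ is attained at an interior point, and $\omega\neq0$ there. At this point $\mu\Psi_\varepsilon-|\omega|$ has the minimum value zero. Thus $\mathcal L(\mu\Psi_\varepsilon-|\omega|)\le0$, which contradicts $\mathcal L\Psi_\varepsilon>0\geq\mathcal L|\omega|$. Letting $\varepsilon\to0$, we obtain $|\omega|\le CG$.

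Finally, \eqref{vort} is a linear parabolic system for $\omega$ whose coefficients are $\OO(1)$. Interior estimates on unit cylinders give the same bound for all spatial derivatives.
\end{proof}

\section{Estimates}\label{sec:est}

The following lemma gains a factor $\rho$ for each derivative and keeps the exponential factor intact.

\begin{lem}\label{lem:conv}
Let $N=\OO(G\jx^{-\beta})$ be independent of time, where $\beta>0$ and $\beta\ne1$.
\begin{enumerate}
\item[(i)] We have $\nabla(\Phi*N)=\OO(G\rho\jx^{\max\{0,1-\beta\}})$.
\item[(ii)] Let $\beta=3/2$. Then
\[
\Amp(\theta)=\int_{\R^3}\e^{\lambda(\theta+e_1)\cdot y/2}N(y)\dd y
\]
is continuous on $S^2$. For $|\alpha|\in\{1,2\}$ we have $\partial^\alpha(\Phi*N)=\OO(G\rho^{|\alpha|})$ and
\begin{equation}\label{convexp}
\partial^\alpha(\Phi*N)(x)=\partial^\alpha\Phi(x)\,\Amp(\hat x)+O(G\rho^{|\alpha|}r^{-1/2}\log r).
\end{equation}
\item[(iii)] If in addition $\nabla N=\OO(G\rho\jx^{-3/2})$, then (ii) also holds for $|\alpha|=3$.
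\end{enumerate}
\end{lem}

\begin{proof}
The hypotheses pass to the derivatives of $N$. So it suffices to prove pointwise bounds, and only for $r\ge8$. Fix $x$, and write $k=|\alpha|$, $\rho=\rho(x)$ and $n=n(x)$. For $y\in\R^3$ put
\[
z=x-y,\qquad\sigma=|y|-\hat x\cdot y\ge0,\qquad\delta=|z|-\hat x\cdot z\ge0 .
\]
Then $|\hat y-\hat x|^2=2\sigma/|y|$, $|\hat z-\hat x|^2=2\delta/|z|$, and
\begin{equation}\label{geom}
s(y)=\sigma+n\cdot y,\qquad s(z)=\delta+s(x)-n\cdot y .
\end{equation}
On the sphere $|y|=\ell$ the area element is $\ell\dd\sigma\dd\varphi$, with $\varphi$ the angle about $\hat x$. Hence
\begin{equation}\label{sphere}
\int_{|y|=\ell}(1+\sigma)^j\e^{-c\sigma}\dd S\le C(j,c)\,\ell .
\end{equation}
The same holds for $z$ and $\delta$. By \eqref{geom},
\begin{equation}\label{Nw}
\e^{\lambda n\cdot y/2}|N(y)|\le C\langle y\rangle^{-1-\beta}\e^{-\lambda\sigma/2}.
\end{equation}
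For $\beta=3/2$, the part $|y|>\ell$ of the integral defining $\Amp$ is therefore $O(\ell^{-1/2})$, uniformly in $\theta$. Thus $\Amp$ is continuous.

Let $\eta\in C_0^\infty(\ball_{1/2})$ satisfy $0\le\eta\le1$ and $\eta=1$ on $\ball_{1/4}$. Split $N=N_1+N_2$, where $N_1(y)=\eta(y/r)N(y)$.

\emph{The inner part.} Let $|y|\le r/2$. The vectors $y$ and $-z$ have the same component $y^\perp$ orthogonal to $x$, and $|y^\perp|^2\le2|y|\sigma$. Therefore
\[
\delta=\frac{|y^\perp|^2}{|z|+\hat x\cdot z}\le\frac{2|y|\sigma}r,\qquad
|\Xi(z)-\Xi(x)|\le C\,\frac{\sqrt{|y|\sigma}}{r}+\frac{C|y|}{r^{3/2}}\le C\rho\,\Big(\frac{(1+\sigma)|y|}r\Big)^{1/2}.
\]
By \eqref{geom}, $\Phi(z)=\Phi(x)\e^{\lambda n\cdot y/2}\,r|z|^{-1}\e^{-\lambda\delta/2}$. The factor $r|z|^{-1}\e^{-\lambda\delta/2}$ differs from one by at most $C(1+\sigma)|y|/r$. Lemma~\ref{lem:poly} now gives
\[
\big|\partial^\alpha\Phi(z)-\partial^\alpha\Phi(x)\e^{\lambda n\cdot y/2}\big|
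\le C\Phi(x)\rho^k\,\e^{\lambda n\cdot y/2}(1+\sigma)^{k+1}(|y|/r)^{1/2}.
\]
Together with \eqref{sphere} and \eqref{Nw}, this yields
\begin{equation}\label{inner1}
|\partial^\alpha\Phi*N_1(x)|\le CG(x)\rho^k\int_0^r(1+\ell)^{-\beta}\dd\ell .
\end{equation}
For $\beta=3/2$ it also yields
\begin{equation}\label{inner2}
|\partial^\alpha\Phi*N_1(x)-\partial^\alpha\Phi(x)\Amp(\hat x)|
\le CG(x)\rho^k\Big(r^{-1/2}\int_0^r\frac{\dd\ell}{1+\ell}+\int_{r/4}^\infty\ell^{-3/2}\dd\ell\Big).
\end{equation}

\emph{The outer part.} On the support of $N_2$ we have $|y|\ge r/4$. So \eqref{geom} gives
\[
\Phi(z)|N_2(y)|\le CG(x)r^{-\beta}|z|^{-1}\e^{-\lambda(\sigma+\delta)/2}.
\]
Note that $\sigma+\delta=|y|+|z|-r\ge2(|z|-r)_+$. For $|z|\ge1/4$ we also have
\[
\rho(z)\le C\rho+C\big((1+\delta)/|z|\big)^{1/2}.
\]
Write $\Phi=\eta\Phi+(1-\eta)\Phi$. For the first summand, put all derivatives on $N_2$. For the second, put them on the kernel and use Lemma~\ref{lem:poly}. Integrating over the spheres $|z|=\ell$ by means of \eqref{sphere}, we find
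\begin{equation}\label{outer}
|\partial^\alpha(\Phi*N_2)(x)|\le CG(x)r^{-\beta}\Big(1+\int_{1/4}^\infty(\rho^k+\ell^{-k/2})\,\e^{-\lambda(\ell-r)_+/2}\dd\ell\Big).
\end{equation}
The right-hand side is at most $CG\rho\,r^{1-\beta}$ for $k=1$, and at most $CG\rho^2r^{1-\beta}\log r$ for $k=2$. With \eqref{inner1} and \eqref{inner2}, this proves (i) and (ii).

For (iii), move one derivative onto $N_2$. We have $\nabla N_2=\OO(G\rho\jx^{-3/2})$, uniformly in the parameter $r$. Also $\rho(y)\le C\rho\,(1+\sigma)^{1/2}$ for $|y|\ge r/4$. Hence \eqref{outer} with $k=2$ applies to $\nabla N_2$ with an additional factor $\rho$.
\end{proof}

We apply the lemma to
\[
N=L_0v+\nabla\big(\chi\PP p+\tfrac12\PP|u|^2\big).
\]
This field is smooth, and it equals $-\PP(\omega\wedge u)$ outside a ball. We have $L_0\om=\curl N$. Since $\om\in L^2$ and $N\in L^1\cap L^\infty$, it follows that
\begin{equation}\label{repss}
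\om=\curl(\Phi*N).
\end{equation}
Moreover, $\int_{\partial\ball_R}\PP|u|^2\dd S=O(R^{-1}\log R)$ by Proposition~\ref{prop:vel}. So the divergence theorem gives $\int N=F$.

\begin{prop}\label{prop:ss}
We have $u=\OO(\jx^{-1})$, $\nabla u=\OO(\jx^{-3/2})$, and
\begin{equation}\label{ssb}
\nabla^k\om=\OO(G\rho^{k+1})\ \ (k\le2),\qquad L_0\om=\OO(G\rho\jx^{-3/2}),\qquad\partial_r\om=\OO(G\rho^3).
\end{equation}
There is $\Amp\in C(S^2)^3$ with $\Amp(-e_1)=F$ such that, for $|\alpha|\le2$,
\begin{equation}\label{ssexp}
\partial^\alpha\om=\partial^\alpha\nabla\Phi\wedge\Amp(\hat x)+O(G\rho^{|\alpha|+1}r^{-1/2}\log r).
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:vel} and (A), $u=\OO(\rho^{-1}\jx^{-11/8})$. In particular, $u=\OO(\jx^{-7/8})$. By Proposition~\ref{prop:max}, both $N$ and $[u,\omega]$ are then $\OO(G\jx^{-7/8})$. Hence \eqref{repperp} and \eqref{convPhi} give $\omega_\perp=\OO(G\rho)$, and Lemma~\ref{lem:conv}(i) gives $\om=\OO(G\rho\jx^{1/8})$. This improves the bound on $N$ to $\OO(G\jx^{-5/4})$. A second application of Lemma~\ref{lem:conv}(i) yields $\omega=\OO(G\rho)$.

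In particular, $\omega=\OO(\jx^{-3/2})$. Outside a ball, $-\Delta u=\curl\omega$. Interior elliptic estimates and Proposition~\ref{prop:vel} thus give $\nabla u=\OO(\jx^{-3/2})$. It follows that $u=\OO(\rho^{-1}\jx^{-3/2})$.

Now $N=\OO(G\jx^{-3/2})$, and Lemma~\ref{lem:conv}(ii) gives $\nabla\om=\OO(G\rho^2)$. Also $\omega_\perp=\OO(G\rho\jx^{-1})$ by \eqref{repperp}. Hence $\nabla\omega=\OO(G\rho^2)$, and so $\nabla N=\OO(G\rho\jx^{-3/2})$. This gives the bound on $L_0\om=\curl N$. It also allows us to use Lemma~\ref{lem:conv}(iii), which gives the bound on $\nabla^2\om$ and completes the proof of \eqref{ssexp}. Note that $\Amp(-e_1)=\int N=F$.

The bound on $\partial_r\om$ follows from $n=\OO(\rho)$ and the identity
\begin{equation}\label{radial}
\partial_r=n\cdot\nabla+\lambda^{-1}(\Delta+L_0).\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{lem:w}
We have
\[
w-(\Pp q)\,a=\OO(\jx^{-3}),\qquad\nabla\big(w-(\Pp q)\,a\big)=\OO(\jx^{-7/2}).
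\]
If $q$ is constant, then $w-\nabla(b\cdot a)=\OO(\jx^{-4})$.
\end{lem}

\begin{proof}
If $w=\OO(\jx^{-\mu})$ with $\mu\le3$, then $M=\OO(\jx^{-\mu-1})$. By \eqref{convGamma}, the same bound holds for $\nabla\Gamma_\perp*M$. We start from $\mu=3/2$ and use \eqref{repw} and \eqref{multi}. This gives first $w=\OO(\jx^{-2})$, and then the first claim.

In particular, $\nabla w=\OO(\jx^{-3})$. Hence $\nabla M=\OO(\jx^{-7/2})$, which gives the second claim. If $q$ is constant, we may take $\mu=3$ and obtain the third.
\end{proof}

\section{Conclusion of the proofs}\label{sec:concl}

\begin{proof}[Proof of Theorems~\ref{thm:decay} and~\ref{thm:exp}]
The statements on $\om$ are contained in Proposition~\ref{prop:ss}. For $\omega_\perp$ we treat two cases together:
\begin{align*}
&\text{arbitrary }q:&w_0&=(\Pp q)\,\chi a,&m&=m_1,&j&=2;\\
&\text{constant }q:&w_0&=\chi\nabla(b\cdot a),&m&=m_2,&j&=3.
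\end{align*}
In both cases $G\rho^2\jx^{-j-1}\le m\jx^{-1/2}$. Put $X=\partial_t^{-1}w_0$ and $Y=[X,\om]$. We claim that
\begin{equation}\label{three}
[w_0,\om],\ Y=\OO(m),\qquad[w-w_0,\om],\ L_0Y=\OO(m\jx^{-1/2}).
\end{equation}

The first two bounds follow from \eqref{ssb}. In the first case we use here that $a\cdot\nabla=(4\pi r^2)^{-1}\partial_r$. The third bound follows from Lemma~\ref{lem:w} and \eqref{ssb}. For the fourth, write
\[
L_0Y=[X,L_0\om]+[L_0X,\om]-2\sum_i[\partial_iX,\partial_i\om].
\]
Since $\nabla^kX=\OO(\jx^{-j-k})$, each term is $\OO(G\rho^2\jx^{-j-1})$ by \eqref{ssb}. This proves \eqref{three}.

Convolution with $\Phi_\perp$ annihilates the time-independent field $[v,\om]$. So \eqref{repperp} reads
\begin{equation}\label{final}
\omega_\perp=-\Phi_\perp*[w,\om]-\Phi_\perp*[u,\omega_\perp]+E_1 .
\end{equation}
By \eqref{three} and \eqref{convPhi}, the first term on the right is $\OO(m)$. Since $u=\OO(\jx^{-1})$, the second term gains a factor $\jx^{-1}$ over any bound on $\omega_\perp$ of the form $\OO(m\jx^k)$. We know that $\omega_\perp=\OO(G)$, and $G\le m\jx^4$. Four iterations therefore give $\omega_\perp=\OO(m)$. This proves Theorem~\ref{thm:decay}.

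Next, $LY=[w_0,\om]+L_0Y$, and $Y=\Phi_\perp*LY$ by Lemma~\ref{lem:Phiperp}. Adding this identity to \eqref{final} and using \eqref{three}, we obtain
\begin{equation}\label{frozen}
\omega_\perp=-X\cdot\nabla\om+\om\cdot\nabla X+\OO(m\jx^{-1/2}).
\end{equation}
To leading order, then, the oscillating potential flow $w_0$ simply displaces the mean vorticity.

In the second case, $\om\cdot\nabla X=O(G\rho r^{-4})$ belongs to the remainder. Hence \eqref{exp2} follows from \eqref{frozen} and \eqref{ssexp}.

In the first case, $X=Q(t)a$ outside a ball. So the leading term in \eqref{frozen} is
\[
\frac{Q(t)}{4\pi r^3}\big(-r\partial_r\om+\om-3(\hat x\cdot\om)\hat x\big).
\]
By \eqref{radial}, \eqref{ssb}, \eqref{ssexp} and $L_0\nabla\Phi=0$, we have
\[
\partial_r\om=\partial_r\nabla\Phi\wedge\Amp(\hat x)+O(G\rho^3r^{-1/2}\log r).
\]
From \eqref{dPhi} we compute $r\partial_r\nabla\Phi=-(1+\lambda s/2)\nabla\Phi+\Phi\hat x/r$. Using \eqref{exp0}, we conclude that
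\[
-r\partial_r\om=(1+\lambda s/2)\,\om+O(G\rho^3r^{1/2}\log r).
\]
This gives \eqref{exp1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Choose a unit vector $\zeta\perp e_1$ with $\zeta\wedge F\ne0$. In case (iii), put $D=\partial_t^{-1}b$, fix $t$ with $D(t)\wedge e_1\ne0$, and require also that $D(t)\cdot\zeta\ne0$.

Let $o(1)$ denote terms that tend to zero uniformly on $\Sigma$ as $\vartheta_0\to0$ and $s_0\to\infty$. On $\Sigma$, the quantities $|n|$ and $\rho$ are comparable, and
\[
n=|n|(\zeta+o(1)),\qquad r^{-1}=o(1)|n|^2,\qquad\Amp(\hat x)=F+o(1).
\]
By \eqref{exp0} and \eqref{dPhi},
\[
\om=-\tfrac\lambda2\Phi|n|\,(\zeta\wedge F+o(1)),
\]
which proves (i). The bracket in \eqref{exp1} has modulus at least $(\lambda s/2-1)|\om|$. Choosing $t$ with $Q(t)\ne0$, we obtain (ii). In case (iii), $X=(D-3(D\cdot\hat x)\hat x)/(4\pi r^3)$. So \eqref{exp2} and \eqref{dPhi} give
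\[
\omega_\perp=-\frac{\lambda^2\Phi|n|^2}{16\pi r^3}\big((D(t)\cdot\zeta)\,\zeta\wedge F+o(1)\big),
\]
which proves (iii).

It remains to give examples. Let $g\in C_0^\infty(\T\times\ball_1)^3$ and $d\in C_0^\infty(\T\times\ball_1)$ be small. By \eqref{convGamma} and the contraction principle, the equation
\[
u=a*d+\Gamma*g-\nabla\Gamma*(u\otimes u)
\]
has a unique small solution among the continuous fields with $\sup\jx|u|<\infty$. This solution depends smoothly on $(g,d)$, and the equation commutes with translations. Hence $u$ is smooth. By \eqref{convGamma} we have $w=O(r^{-2})$, and by Plancherel's theorem $\nabla u\in L^2$.

For a smooth pressure $p$ we have $Lu+\Div(u\otimes u)+\nabla p=g$ and $\Div u=d$. Thus $u$ is a smooth weak solution to \eqref{NS} in $\Omega=\ball^1$, with $f=0$. It satisfies $q=\int d\dd x$ and $F=\int\PP g\dd x$.

If $d=0$, then $w=\Gamma_\perp*g+O(r^{-4})$ by \eqref{convGamma} and Lemma~\ref{lem:w}. Here $\Gamma_\perp*g$ is the solenoidal part of the rapidly decaying field $\Phi_\perp*g$. Hence $b=-\int\Phi_\perp*g\dd x$, that is, $b=-\partial_t^{-1}\int\Pp g\dd x$. Suitable choices of $g$ and $d$ now produce both cases.
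\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suit}]
(a) Theorem~\ref{thm:decay} shows that (i) implies (iii). If (iii) holds, then $w$ is bounded outside a ball. This follows from $-\Delta w=\curl\omega_\perp$ and $w\in L^\infty L^2$. So (iii) implies (ii).

Assume (ii). The boundary value $u_*-qa$ has zero flux, so it has a solenoidal extension in $W^{1,2}_2$; see the proof of \cite[Lemma 5.1]{EG}. Adding $qa$, we obtain a solenoidal extension $A\in W^{1,2}_2$ of $u_*$. We apply Lemma~\ref{lem:lin} to $z=u-A$, with
\[
H=f-\partial_tA+\Delta A+\lambda\partial_1u-v\cdot\nabla u-w\cdot\nabla u .
\]
Since $v\in L^6$ and $w\in L^\infty L^2\cap L^2L^6\subset L^6L^{18/7}$, we have $H\in\mathcal Y$. Thus $p\in L^{3/2}_\loc$. Outside a ball, $u\in L^4_\loc$. Mollify the equation there in space and time, and test it with $\varphi$ times the mollified velocity. In the limit we obtain \eqref{LEI} with equality.

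(b) We combine Hopf's extension with Leray's regularization. Put $\delta_0=\dist(0,\partial\Omega)$. For $z\in W^{1,2}_0(\Omega)^3$, Hardy's inequality gives
\[
\Big|\int_\Omega(z\cdot\nabla z)\cdot qa\Big|\le\frac{|q|}{2\pi\delta_0}\|\nabla z\|_2^2 .
\]
Let $A_0$ be a Hopf extension of $u_*-qa$; see \cite[Section X.4]{Ga}. It is the curl of a vector potential multiplied by a logarithmic cut-off function. The cut-off function can be chosen independently of $t$, so $A_0$ is smooth and has bounded support. For a suitable choice of it, $A=qa+A_0$ satisfies
\[
\Big|\int_\Omega(z\cdot\nabla z)\cdot A\Big|\le\gamma\|\nabla z\|_2^2
\]
for all $t$, with some $\gamma<1$. Put $f_A=f-LA-A\cdot\nabla A$. Then $f_A\in L^2L^2$, and $f_A$ differs from an element of $L^2L^{6/5}$ by the gradient field $q'a$.

For $0<\varepsilon<1$, let $J_\varepsilon$ denote spatial mollification after extension by zero. We look for a solenoidal $z$ that vanishes on the boundary and satisfies
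\begin{equation}\label{approx}
\partial_tz-\Delta z+\nabla p=H_\varepsilon:=f_A+\lambda\partial_1z-\varepsilon z-A\cdot\nabla z-z\cdot\nabla A-J_\varepsilon z\cdot\nabla z .
\end{equation}
Testing with $z$ gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|z\|_2^2+\varepsilon\|z\|_2^2+(1-\gamma)\|\nabla z\|_2^2\le c(t)\|\nabla z\|_2,\qquad c\in L^2(\T).
\]
The Galerkin method, with Brouwer's theorem applied to the period map, thus yields a periodic solution $z=z_\varepsilon\in L^\infty L^2$. It satisfies
\[
\varepsilon\|z\|_{L^2L^2}^2+\|\nabla z\|_{L^2L^2}^2\le C .
\]
For fixed $\varepsilon$ the field $J_\varepsilon z$ is bounded. Hence $H_\varepsilon\in L^2L^2$, and $z$ is a strong solution.

All the following bounds are uniform in $\varepsilon$. The last term of $H_\varepsilon$ is bounded in $L^1L^{3/2}$, and the other terms are bounded in $L^2L^2$. By \eqref{L2}, $z_\perp=\Pp z$ is bounded in $L^2(\T;W^{1,2})$. Now test \eqref{approx} with $z_\perp$. We have
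\[
\Big|\int_\Omega(J_\varepsilon z\cdot\nabla z)\cdot z_\perp\Big|
=\Big|\int_\Omega(J_\varepsilon z\cdot\nabla\PP z)\cdot z_\perp\Big|
\le\|z\|_6\|\nabla\PP z\|_2\|z_\perp\|_3 .
\]
Hence $\frac{\mathrm d}{\mathrm dt}\|z_\perp\|_2^2$ is bounded in $L^1(\T)$, and so $z_\perp$ is bounded in $L^\infty L^2$. As in part (a), $H_\varepsilon$ is then bounded in $\mathcal Y$. By \eqref{pres}, the pressures $p_\varepsilon$ are bounded in $L^{3/2}_\loc$.

The fields $z_\varepsilon$ are bounded in $L^{10/3}_\loc$. By the Aubin--Lions lemma, along a subsequence, $z_\varepsilon$ and $J_\varepsilon z_\varepsilon$ converge in $L^3_\loc$ to a common limit. We may also assume that $\nabla z_\varepsilon$ and $p_\varepsilon$ converge weakly. The fields $u_\varepsilon=A+z_\varepsilon$ satisfy
\[
Lu_\varepsilon+(A+J_\varepsilon z_\varepsilon)\cdot\nabla u_\varepsilon+\nabla p_\varepsilon
=f-\varepsilon z_\varepsilon+(J_\varepsilon z_\varepsilon-z_\varepsilon)\cdot\nabla A ,
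\]
and the right-hand side tends to $f$ in $L^2_\loc$. Their limit is therefore a weak solution in the sense of Definition~\ref{def:weak}. Finally, test the last equation with $u_\varepsilon\varphi$ and use the weak lower semicontinuity of $\iint|\nabla u_\varepsilon|^2\varphi$. This gives \eqref{LEI}.
\end{proof}

\end{document}
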